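\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title[The convergence problem for controlled lattice gases]{The convergence problem for controlled lattice gases: non-convex Hamiltonians and an algebraic rate}
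\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a quantitative hydrodynamic limit for Bellman and Isaacs equations built on gradient exclusion processes. On a torus with $N^d$ sites, the solutions converge at rate $N^{-d/(d+2)}$, uniformly over all configurations and in every dimension. No exponent larger than $1$ is possible. The Hamiltonians may be non-convex and may grow quadratically. The limit solves a Hamilton--Jacobi equation on density profiles whose coefficients depend on the local density. Following an idea of Daudin, Jackson and Seeger, we use dimension-free estimates for auxiliary finite-dimensional equations to construct a solution which is Lipschitz in a weak norm. We then compare the particle system with this solution by integrating against a Gibbs measure. As applications we obtain an algebraic error bound in the Laplace principle associated with the large deviations of Kipnis, Olla and Varadhan, and the macroscopic limit of control problems and zero-sum games with hard-core interaction.
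\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Lambda_N$ be the lattice of mesh $1/N$ in the torus $\T^d$, and let $\Omega_N=\{0,1\}^{\Lambda_N}$ be the set of particle configurations. We study the limit $N\to\infty$ of
\begin{equation}\label{micro}\tag{$\mathrm{HJ}_N$}
\begin{cases}
\displaystyle -\partial_tV^N+\frac1{N^d}\sum_b\Big[-Nc_b(\eta)\,\partial_bV^N+h_b^N(\eta,\partial_bV^N)\Big]=0, &(t,\eta)\in[0,T]\times\Omega_N,\\[2mm]
V^N(T,\eta)=G(\eta).
\end{cases}
\end{equation}
Here $b$ runs over nearest-neighbour bonds, $\eta^b$ is $\eta$ with the occupations at the two ends of $b$ exchanged, and
\[
\partial_bV(\eta)=N^{d+1}\big(V(\eta^b)-V(\eta)\big).
\]
The data are the exchange rates $c_b$, the Hamiltonians $h_b^N$, and a terminal cost $G$, which is evaluated on $\eta$ viewed as a step function. The linear part of \eqref{micro} is the generator of an exclusion process in the diffusive scaling.

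If the jump rates can be biased at a cost, \eqref{micro} is the Bellman equation of the resulting control problem. If two opposing players bias them, it is an Isaacs equation and $h_b^N$ need not be convex. For an exponential $h^N_b$, its solution is the logarithmic Laplace functional $-N^{-d}\log\E\exp(-N^dG(\eta_{T-t}))$ of the uncontrolled process. In each case local equilibrium suggests the limit
\begin{equation}\label{macro}\tag{HJ}
\begin{cases}
\displaystyle -\partial_tU+\int_{\T^d}\Big[-\Phi(\rho(x))\,\Delta\frac{\delta U}{\delta\rho}+H\Big(x,\rho(x),\nabla\frac{\delta U}{\delta\rho}\Big)\Big]dx=0,\\[2mm]
U(T,\rho)=G(\rho),
\end{cases}
\end{equation}
posed on profiles $0\le\rho\le1$. For $H=\chi(\rho)|p|^2$ this is the Hamilton--Jacobi equation of macroscopic fluctuation theory \cite{MFT}. Control problems with density-dependent Hamiltonians are also used to model congestion \cite{AL,BDMW}.

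The \emph{convergence problem} asks whether $V^N$ tends to $U$, and how fast. It has been studied intensively for mean field interactions. For lattice gases, we know of no convergence theorem covering non-convex Hamiltonians, and of no rate even for the Laplace functional of the simple exclusion process. We prove the following; the hypotheses are given in Section \ref{sec:prelim}.
\begin{itemize}
\item For isotropic gradient exclusion processes and general Hamiltonians of at most quadratic growth, $\sup|V^N-U|\le CN^{-d/(d+2)}$ (Theorem \ref{thm:main}).
\item The Laplace principle for these processes and their weakly asymmetric perturbations holds with the same error, from any deterministic initial configuration (Corollary \ref{cor:laplace}).
\item The values of control problems and zero-sum games on these processes converge at the same rate (Corollary \ref{cor:game}).
\end{itemize}

\subsection{Earlier approaches to convergence}
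Four lines of work bear on the problem.

\smallskip\noindent\textit{Mean field control.}
For $n$ weakly interacting diffusions, rates were obtained in \cite{DDJ,CDJM} by regularizing the limiting value function. Munoz \cite{Mu} recently proved the optimal rate for Wasserstein-Lipschitz costs, which is $n^{-1/d}$ when $d\ge3$. Convergence for non-convex Hamiltonians was proved in \cite{DJS}. In all these works one particle has an effect of order $1/n$ on any other. In \eqref{micro} a jump changes the rates of neighbouring particles by order one, and the limiting Hamiltonian is not weakly continuous in $\rho$.

\smallskip\noindent\textit{Hydrodynamic large deviations.}
Kipnis, Olla and Varadhan \cite{KOV} proved the dynamical large deviation principle for the simple exclusion process; see also \cite[Chapter 10]{KL} and the extensions \cite{BLM,FLM}. By Varadhan's lemma, such a result gives convergence of the Laplace functional. The lower bound is obtained by approximating paths of finite cost by smooth paths, a step which gives no rate. The method also needs a variational formula, which a non-convex Hamiltonian does not provide.

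\smallskip\noindent\textit{The Hamilton--Jacobi programme.}
Feng and Kurtz \cite{FKu} derive large deviations from the convergence of Hamiltonians together with a comparison principle. Comparison is known for many controlled gradient flows \cite{FKa,CKT}. The closest work in the hydrodynamic scaling is that of Feng, Mikami and Zimmer \cite{FMZ}. They prove well-posedness for a one-dimensional equation with constant mobility, derive it heuristically from a particle model, and leave the convergence of the microscopic equations open. We borrow their use of the $H^{-1}$ norm to exploit the monotonicity of the diffusion.

\smallskip\noindent\textit{Quantitative hydrodynamics.}
Error estimates for the law of large numbers are available by several methods, for instance \cite{GOVW,JM,FGW}. They concern the typical evolution, while $V^N$ may be determined by events of probability $e^{-cN^d}$.

\subsection{Our results}
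We assume that the rates are positive, of gradient type, and reversible for the Bernoulli measures. We impose no attractiveness, no convexity of $h_b^N$ or $G$, and no restriction on $T$. The terminal cost need only be Lipschitz for the bounded-Lipschitz distance. The limit Hamiltonian is an explicit Bernoulli average of the microscopic one, see \eqref{defH}.

The exponent $d/(d+2)$ cannot be replaced by one larger than $1$ (Remark \ref{rmk:lower}), so it is asymptotically optimal as $d\to\infty$. We do not claim that it is optimal for fixed $d$. To identify the limit we also check that \eqref{macro} has a unique viscosity solution (Theorem \ref{thm:limit}). This is a short by-product of the construction needed for the rate.

\subsection{Proof strategy}
The starting point comes from Daudin, Jackson and Seeger \cite{DJS}. To compare functions with no known regularity, they insert between them a solution which is Lipschitz in a weak norm. They construct it from finite-dimensional equations, which they differentiate and integrate along the adjoint flow, in the manner of \cite{Ev}, to obtain bounds independent of the dimension.

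We have no gradient bound for $V^N$, so we apply this idea to a second family of equations, whose variable $\nu$ is a real-valued profile on a lattice $\Lambda_n$. Along the adjoint flow, the gradient $\phi$ of the solution satisfies a scalar equation of the form
\[
\partial_t\phi+\Phi'(\nu(x))\Delta_n\phi=O(1+|\nabla_n\phi|^2)+\text{a martingale term}.
\]
The diffusion coefficient has no regularity in $x$, so the repeated differentiation of \cite{DJS} is unavailable. Instead we combine a Harnack inequality with an entropy bound to couple two random walks in the same environment. This gives a H\"older bound on $\phi$, and then an $H^1$ bound.

The H\"older bound is used as follows. After an inf-convolution \cite{LL} in $H^{-1}$ with parameter $\eps$, the diffusion yields a gain $\eps\|\psi\|_{H^2}^2$, where $\psi$ is the gradient of the convolution. The density dependence of $H$ causes a loss $\eps\|\psi\|_{H^2}\|\nabla\psi\|_4^2$. If $\psi$ is merely bounded, these terms have the same size. If it is H\"older continuous, the gain dominates. We obtain semiconcave approximate supersolutions $W^\eps$ with a dissipation term to spare.

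Finally we evaluate $W^\eps$ on mollified configurations. The result is a supersolution of \eqref{micro} only near local equilibrium, so the pointwise maximum principle does not apply. We replace the maximum of $V^N-W^\eps$ by an average against the Gibbs measure with density proportional to $\exp(N^d(V^N-W^\eps)/\eps)$. The equation then produces the Dirichlet form of this density, which controls the distance to local equilibrium as in \cite{GPV}. No convexity is used.

\subsection{Outlook}
The optimal exponent remains open. For non-gradient models the test function would need correctors, such as those estimated in \cite{FGW}. Boundary reservoirs would require a boundary version of the H\"older estimate. Our constants depend on $T$, so the argument says nothing about stationary measures.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Notation}
We write $\ip{\cdot,\cdot}$ and $\|\cdot\|_p$ for the inner product of $L^2(\T^d)$ and the $L^p$ norms, and set
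\[
\|\psi\|_{H^2}=\|(1-\Delta)\psi\|_2,\qquad \|\mu\|_{-1}^2=\ip{\mu,(1-\Delta)^{-1}\mu},\qquad
\|\mu\|_*=\sup_{\|f\|_\infty\le1,\ \operatorname{Lip}f\le1}\ip{\mu,f}.
\]
The state space is $K=\{\rho\in L^2:0\le\rho\le1\}$. It is weakly compact, and both $\|\cdot\|_{-1}$ and $\|\cdot\|_*\le\sqrt2\|\cdot\|_{-1}$ induce its weak topology.

Functions on $\Lambda_N$ are identified with functions constant on the cells $Q_x=x+[0,1/N)^d$. They form a subspace $S_N\subset L^2$, with orthogonal projection $P_N$, and $\Omega_N\subset K$. Put
\[
\nabla_N^ju=N\big(u(\cdot+\tfrac{e_j}N)-u\big),\qquad \Delta_N^ju=N^2\big(u(\cdot+\tfrac{e_j}N)+u(\cdot-\tfrac{e_j}N)-2u\big),\qquad\Delta_N=\sum_j\Delta^j_N.
\]
On $S_N$, the norms $\|\cdot\|_{H^2_N}$ and $\|\cdot\|_{-1,N}$ are defined as above with $\Delta_N$ in place of $\Delta$, and $[\cdot]_\alpha$ is the H\"older seminorm on $\Lambda_N$.

A function $g$ of $\zeta\in\{0,1\}^{\Z^d}$ is \emph{local} if it depends on finitely many coordinates. Its expectation under the Bernoulli product measure of density $r$ is $\tilde g(r)=\E_r[g]$. For $x\in\Lambda_N$ let $(\tau_x\eta)_z=\eta(x+z/N)$, and define $g^\eta\in S_N$ by $g^\eta(x)=g(\tau_x\eta)$. The bond $b=(x,j)$ joins $x$ to $x+e_j/N$, and
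\[
s_b(\eta)=\eta(x)-\eta(x+e_j/N),\qquad c_b(\eta)=c_j(\tau_x\eta),\qquad h_b^N(\eta,p)=h^N_j(x,\tau_x\eta,p).
\]
Constants $C$ depend only on $d$, $T$ and the data, unless we say otherwise.

\begin{assumption}\label{A1}
For $j=1,\dots,d$, the function $c_j$ is local, positive, and independent of $\zeta_0$ and $\zeta_{e_j}$. There are local functions $g_j$ such that
\begin{equation}\label{gradient}
c_j(\zeta)(\zeta_0-\zeta_{e_j})=g_j(\zeta)-g_j(\zeta_{\cdot+e_j}),
\end{equation}
and $\Phi=\tilde g_j$ does not depend on $j$.
\end{assumption}

An example is $c_j=1+a(\zeta_{-e_j}+\zeta_{2e_j})$ with $a>-1/2$, for which $\Phi(r)=r+ar^2$. The case $a=0$ is the simple exclusion process. Taking the covariance of \eqref{gradient} with $\sum_zz_j\zeta_z$ gives $\Phi'=\tilde c_j$. We fix $\lambda\in(0,1)$ with $\lambda\le c_j\le\lambda^{-1}$, so that $\lambda\le\Phi'\le\lambda^{-1}$.

\begin{assumption}\label{A2}
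The function $G:K\to\R$ is Lipschitz for $\|\cdot\|_*$. The functions $h_j^N(x,\zeta,p)$ and $h_j(x,\zeta,p)$, with $x\in\T^d$ and $p\in\R$, depend on $\zeta$ through a fixed finite window. There are $C_0,N_0$ such that, for $N\ge N_0$:
\begin{enumerate}
\item[(i)] $p\mapsto h_j^N(x,\zeta,p)-Nc_j(\zeta)p$ is nonincreasing;
\item[(ii)] $|h_j^N(x,\zeta,p)-h_j^N(x,\zeta,p')|\le C_0(1+|p|+|p'|)\,e^{C_0(|p|+|p'|)/N}|p-p'|$;
\item[(iii)] $|h_j^N(x,\zeta,p)-h_j(x,\zeta,p)|\le C_0(1+|p|^3)/N$ for $|p|\le N$;
\item[(iv)] $|h_j(x,\zeta,p)-h_j(x',\zeta,p)|\le C_0(1+p^2)|x-x'|$.
\end{enumerate}
\end{assumption}

Condition (i) says that the controlled jump rates are nonnegative. It gives a maximum principle for the system of ordinary differential equations \eqref{micro}, which therefore has a unique solution, bounded uniformly in $N$. The limiting Hamiltonian is
\begin{equation}\label{defH}
H(x,r,p)=\sum_{j=1}^d\E_r\big[h_j\big(x,\zeta,(\zeta_0-\zeta_{e_j})p_j\big)\big],\qquad p\in\R^d.
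\end{equation}
It does not depend on $p$ when $r\in\{0,1\}$, and
\begin{equation}\label{Hreg}
\begin{aligned}
|H(x,r,p)-H(x',r',p)|&\le C(1+|p|^2)(|x-x'|+|r-r'|),\\
|H(x,r,p)-H(x,r,p')|&\le C(1+|p|+|p'|)|p-p'|.
\end{aligned}
\end{equation}

\begin{rmk}\label{rmk:reflect}
Replacing $G$ by $-G$, and each Hamiltonian $h(\cdot,p)$ by $-h(\cdot,-p)$, preserves the assumptions and changes the sign of the solutions. We call this \emph{reflection}. It allows us to prove only one side of each estimate.
\end{rmk}

\subsection{Viscosity solutions}
For $\rho\in K$ and $\psi\in H^2$, let
\[
\cH(\rho,\psi)=\int_{\T^d}\big[-\Phi(\rho)\Delta\psi+H(x,\rho,\nabla\psi)\big]dx.
\]

\begin{defn}\label{def:visc}
An upper semicontinuous $U:[0,T]\times K\to\R$ is a \emph{subsolution} of \eqref{macro} if $U(T,\cdot)\le G$ and the following holds. Whenever $(t_0,\rho_0)\in[0,T)\times K$, $q\in\R$, $\psi\in H^2$ and $M>0$ satisfy
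\[
U(t,\rho)\le U(t_0,\rho_0)+q(t-t_0)+\ip{\psi,\rho-\rho_0}+M\big(|t-t_0|^2+\|\rho-\rho_0\|_{-1}^2\big)\quad\text{on }[0,T]\times K,
\]
we have $-q+\cH(\rho_0,\psi)\le0$. A lower semicontinuous function is a \emph{supersolution} if the same holds with these three inequalities reversed and $M$ replaced by $-M$. A \emph{solution} is a function which is both.
\end{defn}

\subsection{Main results}
Assumptions \ref{A1} and \ref{A2} are in force from now on.

\begin{thm}[The limit equation]\label{thm:limit}
Equation \eqref{macro} has a unique solution $U$, and
\begin{equation}\label{Ureg}
|U(t,\rho)-U(t',\rho')|\le C\big(|t-t'|^{1/2}+\|\rho-\rho'\|_{-1}\big).
\end{equation}
\end{thm}

\begin{thm}[Convergence]\label{thm:main}
There is a constant $C$ such that, for all $N\ge N_0$,
\[
\sup_{t\in[0,T]}\ \max_{\eta\in\Omega_N}|V^N(t,\eta)-U(t,\eta)|\le CN^{-d/(d+2)}.
\]
\end{thm}

\begin{rmk}\label{rmk:lower}
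The error can be at least $c/N$. Take $c_j=1$, $h_j^N=0$ and $G(\rho)=\|\rho-\frac12\|_*$. Testing against $2\eta-1$ times the distance to the cell boundaries shows that $G\ge c/N$ on $\Omega_N$. Hence $V^N\ge c/N$. On the other hand $U(t,\rho)=G(e^{(T-t)\Delta}\rho)$, as one checks by evaluating the test functions along the heat flow. For even $N$, this is exponentially small at $t=0$ and the checkerboard configuration.
\end{rmk}

\section{Uniform estimates for an auxiliary equation}\label{sec:est}

Extend $\Phi$ to $\R$ with $\lambda\le\Phi'\le\lambda^{-1}$. Extend $H$ to $r\in\R$ by projecting $r$ onto $[0,1]$, and extend $G$ to $L^2$ with the same Lipschitz constant. For $\nu,\phi\in S_n$, let
\[
\cH_n(\nu,\phi)=-\ip{\Phi(\nu),\Delta_n\phi}+n^{-d}\sum_{x\in\Lambda_n}H(x,\nu(x),\nabla_n\phi(x)).
\]
We consider the finite-dimensional equation
\begin{equation}\label{aux}
-\partial_tv+\cH_n(\nu,Dv)=0\quad\text{in }(-1,T)\times S_n,\qquad v(T,\cdot)=G,
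\end{equation}
where $Dv(x)=n^d\partial v/\partial\nu(x)$ is the gradient for $\ip{\cdot,\cdot}$. Viscosity solutions of \eqref{aux} are understood in the usual sense \cite{CIL}.

\begin{thm}\label{thm:est}
There are $\alpha\in(0,1)$ and $A,C>0$ such that, for all large $n$, equation \eqref{aux} has a continuous viscosity solution $v^n$ with the following properties. With
\[
\cB_n=\{\phi\in S_n:\|\phi\|_\infty+[\phi]_\alpha+\|\nabla_n\phi\|_2\le A\},
\]
we have
\begin{align}
|v^n(t,\nu)-v^n(t,\nu')|&\le\max_{\phi\in\cB_n}\ip{\phi,\nu-\nu'}\le A\|\nu-\nu'\|_{-1,n},&&\nu,\nu'\in S_n,\label{spacereg}\\
|v^n(t,\mu)-v^n(t',\mu)|&\le C|t-t'|^{1/2},&&\mu\in S_n\cap K.\label{timereg}
\end{align}
\end{thm}

Since $\cB_n$ is closed and convex, \eqref{spacereg} implies that every spatial subgradient or supergradient of $v^n$ lies in $\cB_n$. We need two lemmas. The first explains the role of the H\"older bound.

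\begin{lem}\label{lem:interp}
Let $\psi\in S_n$ satisfy $\|\psi\|_\infty+[\psi]_\alpha\le A$. The following hold with constants that may depend on $\alpha$ and $A$, but not on $n$.
\begin{enumerate}
\item[(a)] For every $\gamma>0$, $\|\nabla_n\psi\|_4^2\le\gamma\|\Delta_n\psi\|_2+C_\gamma$.
\item[(b)] If $\mu,\nu\in S_n$, $\eps>0$ and $\mu-\nu=\eps(1-\Delta_n)\psi$, then
\[
\cH_n(\mu,\psi)-\cH_n(\nu,\psi)\ge\tfrac\lambda2\eps\|\psi\|_{H_n^2}^2-C\eps.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $u\in S_n$, summation by parts and $|a^3-b^3|\le\frac32(a^2+b^2)|a-b|$ give
\[
\|\nabla^j_nu\|_4^4\le3\|u\|_\infty\|\Delta_n^ju\|_2\|\nabla_n^ju\|_4^2.
\]
By Fourier series $\|\Delta_n^ju\|_2\le\|\Delta_nu\|_2$. Hence
\begin{equation}\label{GN}
\|\nabla_nu\|_4^2\le C\|u\|_\infty\|\Delta_nu\|_2.
\end{equation}
Let $\bar\psi$ be the average of the translates of $\psi$ by $n^{-1}\{0,\dots,\lfloor\delta n\rfloor\}^d$. Then
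\[
\|\nabla_n\bar\psi\|_\infty\le CA/\delta,\qquad\|\psi-\bar\psi\|_\infty\le CA\delta^\alpha,\qquad\|\Delta_n\bar\psi\|_2\le\|\Delta_n\psi\|_2.
\]
Applying \eqref{GN} to $\psi-\bar\psi$ and taking $\delta$ small proves (a).

For (b), write $-\Delta_n\psi=(\mu-\nu)/\eps-\psi$ and note that $\|\mu-\nu\|_2=\eps\|\psi\|_{H_n^2}$. By the monotonicity of $\Phi$ and \eqref{Hreg}, the left side is at least
\[
\lambda\eps\|\psi\|_{H^2_n}^2-C\eps\|\psi\|_{H_n^2}\big(1+\|\nabla_n\psi\|_4^2\big).
\]
Now use (a) with $\gamma$ small, and Young's inequality.
\end{proof}

The second is the Krylov--Safonov Harnack inequality on the lattice. It is proved for balanced, uniformly elliptic, time-dependent rates in \cite[\S2.2]{DG}; the discrete-time version is due to Kuo and Trudinger \cite{KT}. The form below follows from the usual local form by chaining a bounded number of cylinders. The case $d=1$ follows by adding a dummy coordinate.

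\begin{lem}\label{lem:harnack}
There is $c_0=c_0(d,\lambda)>0$ with the following property. Let $L\ge1$, let $a:[0,L^2]\times\Z^d\to[\lambda,\lambda^{-1}]$ be continuous in time, and let $u\ge0$ be a bounded solution of
\[
\partial_tu(t,z)+a(t,z)\sum_{z'\sim z}\big(u(t,z')-u(t,z)\big)=0\quad\text{on }[0,L^2]\times\Z^d.
\]
Then $u(0,z)\ge c_0u(L^2/2,0)$ whenever $|z|\le L$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:est}]
\textit{Step 1: the differentiated equation.}
Let $\Pi_R$ be the projection of $\R^d$ onto the ball of radius $R$. For $\kappa\in(0,1)$, let $H^\kappa$ be a mollification in $(r,p)$, at scale $\kappa$, of $H(x,r,\Pi_Rp)$. By \eqref{Hreg},
\[
|\partial_rH^\kappa|\le C_1\big(1+\min(|p|,R)^2\big),
\]
with $C_1$ independent of $R$ and $\kappa$. We choose
\[
k=6C_1/\lambda,\qquad R=n/k.
\]
Mollify $\Phi$ and $G|_{S_n}$ as well, and add $-\kappa\Delta_\nu v$ to \eqref{aux}, where $\Delta_\nu$ is the Laplacian of $S_n$. This is a semilinear uniformly parabolic equation, with a smooth Lipschitz drift and a smooth Lipschitz nonlinearity. It has a smooth solution $v$ with bounded gradient. The bounds in Steps 1--3 will be independent of $n$ and $\kappa$.

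Set $\phi(t,\nu,x)=Dv(t,\nu)(x)$. Since $\|1_{Q_x}\|_*\le n^{-d}$ and $\|1_{Q_x}-1_{Q_y}\|_*\le n^{-d}\dist(x,y)$, the function $\phi(T,\nu,\cdot)$ is uniformly bounded and Lipschitz on $\Lambda_n$. Differentiating the equation in $\nu(x)$ gives
\begin{equation}\label{phi}
(\partial_t+\cA+a\Delta_n)\phi=f,\qquad a=(\Phi^\kappa)'(\nu(x)),\qquad f=\partial_rH^\kappa(x,\nu(x),\nabla_n\phi).
\end{equation}
Here $\cA$ is $\kappa\Delta_\nu$ plus the linearized drift. It acts only on $\nu$, and \emph{its coefficients do not depend on $x$}. Its drift is smooth with linear growth, so it generates a diffusion $(\nu_s)$. This is the adjoint flow.

Let $m=\min(|\nabla_n\phi|,R)$, so that $|f|\le C_1(1+m^2)$. Write $f=f_0-B\cdot\nabla_n\phi$, where
\[
f_0=\frac f{1+m^2},\qquad B=-f_0m^2\frac{\nabla_n\phi}{|\nabla_n\phi|^2},
\]
and $B=0$ where $\nabla_n\phi=0$. Then
\[
|f_0|\le C_1,\qquad|B|\le C_1m\le\lambda n/6.
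\]
Given the path of $(\nu_s)$, consider two random walks $X$ on $\Lambda_n$. Under $P$, the walk jumps to each neighbour at rate $n^2a$. Under $Q$, the rate in direction $+e_j$ is changed to $n^2a+nB_j\ge\lambda n^2/2$. The law of $(\nu_s)$ is the same in both cases, and does not depend on the starting point of $X$. By \eqref{phi},
\begin{equation}\label{rep}
\phi(t,\nu,x)=E^Q\Big[\phi(s,\nu_s,X_s)-\int_t^sf_0\,du\Big],\qquad t\le s\le T.
\end{equation}
In particular $|\phi|\le C$.

We next show that, from every starting point,
\begin{equation}\label{energy}
E^Q\int_t^Tm^2\,du+E^P\int_t^Tm^2\,du\le C.
\end{equation}
The first bound follows by applying Dynkin's formula to
\[
(\partial_t+\cA+a\Delta_n+B\cdot\nabla_n)\phi^2\ge2\phi f_0+\tfrac\lambda2|\nabla_n\phi|^2.
\]
For the second we use an exponential transform, as for quadratic backward equations \cite{Ko}. Since $e^y-1-y\ge\frac13\min(y^2,|y|)$ and $n|\nabla_n\phi|\ge km^2$,
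\begin{align*}
(\partial_t+\cA+a\Delta_n)e^{k\phi}
&\ge e^{k\phi}\Big[kf+\tfrac\lambda3\min\big(k^2|\nabla_n\phi|^2,\,kn|\nabla_n\phi|\big)\Big]\\
&\ge e^{k\phi}\big[kf+\tfrac\lambda3k^2m^2\big]\ge kC_1e^{k\phi}(m^2-1).
\end{align*}
As $\phi$ is bounded, Dynkin's formula completes the proof of \eqref{energy}.

\smallskip\textit{Step 2: the H\"older bound.}
Fix $(t,\nu)$ and $x\ne y$ in $\Lambda_n$. Put $r=\dist(x,y)\ge1/n$ and $s=\min(t+r^2,T)$. Let $p_x$ and $q_x$ be the laws of $X_s$ under $P$ and $Q$, given the path of $(\nu_u)$ and $X_t=x$. Let $\mathbf E$ denote expectation over that path.

Under $Q$, the displacement of the walk is $\int B\,du$ plus a martingale of variance at most $Cr^2$. By \eqref{energy} and Cauchy--Schwarz,
\begin{equation}\label{move}
\mathbf E\sum_zq_x(z)\dist(x,z)\le Cr.
\end{equation}
Put $\beta_j=B_j/(na)\in[-\frac16,\frac16]$. The relative entropy formula for jump processes, together with \eqref{energy}, gives
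\[
\mathbf E\sum_zp_x(z)\log\frac{p_x(z)}{q_x(z)}\le E^P\int_t^s\sum_jn^2a\big(\beta_j-\log(1+\beta_j)\big)du\le C.
\]
Since $\sum_zp_x(\log(q_x/p_x))_+\le1$, it follows that, for $\vartheta\in(0,1)$,
\begin{equation}\label{bad}
\mathbf E\,p_x\big(\{q_x<\vartheta p_x\}\big)\le\frac C{\log(1/\vartheta)}.
\end{equation}
The same bounds hold for $y$.

Suppose first that $s=t+r^2$. Lift the transition probabilities of the $P$-walk periodically to $\Z^d$, and apply Lemma \ref{lem:harnack} with $L=nr$. We find $\min(p_x,p_y)\ge\sigma$, where $\sigma$ is $c_0$ times the conditional law of $X_s$ for the $P$-walk started from $x$ at time $t+r^2/2$. Choose $\vartheta$ so that the right side of \eqref{bad} is at most $c_0/4$. Outside the two exceptional sets we have $\min(q_x,q_y)\ge\vartheta\sigma$. Therefore
\[
\mathbf E\sum_z\min(q_x(z),q_y(z))\ge\vartheta c_0/2=:c_1.
\]
Given the path, let $(X,Y)$ be a maximal coupling of $q_x$ and $q_y$. Then $X\ne Y$ with total probability at most $1-c_1$, and $E\dist(X,Y)\le C_2r$ by \eqref{move}.

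Let $\Gamma=\sup_{t,\nu}[\phi(t,\nu,\cdot)]_\alpha$, which is finite for fixed $n$. By \eqref{rep} and H\"older's inequality,
\[
|\phi(t,\nu,x)-\phi(t,\nu,y)|\le\Gamma\,E\dist(X,Y)^\alpha+Cr^2\le\Gamma(1-c_1)^{1-\alpha}(C_2r)^\alpha+Cr^2.
\]
Fix $\alpha$ so small that $(1-c_1)^{1-\alpha}C_2^\alpha\le1-c_1/2$. If instead $s=T$, then \eqref{rep}, \eqref{move} and the Lipschitz bound at time $T$ show that the difference is at most $Cr$. In both cases we get $\Gamma\le(1-c_1/2)\Gamma+C$, and so $\Gamma\le C$.

\smallskip\textit{Step 3: the $H^1$ bound.}
By \eqref{phi}, Step 2 and Lemma \ref{lem:interp}(a),
\[
(\partial_t+\cA)\|\nabla_n\phi\|_2^2\ge2\ip{\Delta_n\phi,a\Delta_n\phi-f}\ge2\lambda\|\Delta_n\phi\|_2^2-C\|\Delta_n\phi\|_2\big(1+\|\nabla_n\phi\|_4^2\big)\ge-C.
\]
Integrating along $(\nu_s)$ gives $\|\nabla_n\phi\|_2\le C$. Thus $Dv\in\cB_n$ for a suitable $A$, and $v$ satisfies \eqref{spacereg}.

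\smallskip\textit{Step 4: removing the regularization.}
Fix $n$ and let $\kappa\to0$. By the gradient bound and the usual compactness and stability results, a subsequence converges locally uniformly to a viscosity solution $v^n$ of the truncated equation. It satisfies \eqref{spacereg}. On $\cB_n$ we have $|\nabla_n\phi|\le\sqrt d\,An^{1-\alpha}$, which is at most $R$ for large $n$. The truncation is then inactive, and $v^n$ solves \eqref{aux}.

It remains to prove \eqref{timereg}. Note that
\begin{equation}\label{Hbound}
|\cH_n(\mu,\psi)|\le C(1+\|\psi\|_{H_n^2})\qquad\text{for }\mu\in S_n\cap K,\ \psi\in\cB_n.
\end{equation}
Fix $\mu\in S_n\cap K$, $t_1\le T$ and $\eps\in(0,1]$. For $t\le t_1$ consider
\[
\Psi(t,\nu)=v^n(t_1,\mu)+\frac{A^2\eps}2+\frac{\|\nu-\mu\|_{-1,n}^2}{2\eps}+\frac{C_*}\eps(t_1-t).
\]
By \eqref{spacereg}, $v^n\le\Psi$ at time $t_1$. Suppose that $v^n>\Psi$ somewhere. Then, for small $\varsigma>0$, the function $v^n-\Psi-\varsigma/(t+1)$ has a maximum at some $(t,\nu)$ with $-1<t<t_1$. There $\psi=\eps^{-1}(1-\Delta_n)^{-1}(\nu-\mu)$ lies in $\cB_n$, and $C_*/\eps+\cH_n(\nu,\psi)\le0$. But Lemma \ref{lem:interp}(b), with $\mu$ and $\nu$ interchanged, and \eqref{Hbound} give $\cH_n(\nu,\psi)\ge-C/\eps$. This is a contradiction for large $C_*$. So $v^n\le\Psi$. Taking $\nu=\mu$, optimizing in $\eps$, and using reflection gives \eqref{timereg}.
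\end{proof}

\section{The limit equation and its regular barriers}\label{sec:limit}

Fourier series show that $\|P_n\mu\|_{-1,n}\to\|\mu\|_{-1}$ uniformly on bounded subsets of $L^2$. By Theorem \ref{thm:est} and the Arzel\`a--Ascoli argument, a subsequence of the functions $(t,\rho)\mapsto v^n(t,P_n\rho)$ converges uniformly on $[0,T]\times K$. We call the limit $U$. It satisfies \eqref{Ureg} and $U(T,\cdot)=G$. Both main theorems follow from the next proposition.

\begin{prop}\label{prop:barrier}
For every sufficiently small $\eps>0$ there is a continuous $W^\eps:[0,T]\times K\to\R$, Lipschitz in time, such that $|W^\eps-U|\le C\eps$ and the following holds. For each $(t,\mu)\in[0,T]\times K$ there are $q\in\R$ and $\psi\in H^2$ with
\begin{gather}
\|\psi\|_\infty+\|\nabla\psi\|_2\le C,\qquad\|\nabla\psi\|_4^2\le C\|\psi\|_{H^2},\label{b1}\\
-q+\cH(\mu,\psi)\ge\tfrac\lambda2\eps\|\psi\|_{H^2}^2-C\eps,\label{b2}
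\end{gather}
and, for all $(t',\mu')\in[0,T]\times K$,
\begin{equation}\label{b3}
W^\eps(t',\mu')\le W^\eps(t,\mu)+q(t'-t)+\ip{\psi,\mu'-\mu}+\frac{|t'-t|^2}{2\eps^3}+\frac{\|\mu'-\mu\|_{-1}^2}{2\eps}.
\end{equation}
\end{prop}

\begin{proof}
For a small time shift $\tau>0$, set
\[
W^{\eps,n}(t,\mu)=\min_{s\in[-1,T],\ \nu\in S_n}\Big\{v^n(s,\nu)+\frac{|t-\tau-s|^2}{2\eps^3}+\frac{\|P_n\mu-\nu\|_{-1,n}^2}{2\eps}\Big\}.
\]
Let $(s,\nu)$ be a minimizer. Comparing it with $(t-\tau,P_n\mu)$ and using \eqref{spacereg} and \eqref{timereg}, we get
\[
\frac{|t-\tau-s|^2}{2\eps^3}\le\frac{A^2\eps}2+C|t-\tau-s|^{1/2}.
\]
Hence $|t-\tau-s|\le C_3\eps^2$, with $C_3$ independent of $\tau$. Choose $\tau=2C_3\eps^2$. For small $\eps$ we then have $s\in(-1,T)$, and the same estimates give $|W^{\eps,n}(t,\mu)-v^n(t,P_n\mu)|\le C\eps$.

Put
\[
q_n=\frac{t-\tau-s}{\eps^3},\qquad\psi_n=\frac1\eps(1-\Delta_n)^{-1}(P_n\mu-\nu).
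\]
Then $|q_n|\le C/\eps$. Since $v^n$ is touched from below at $(s,\nu)$, we have $\psi_n\in\cB_n$ and $-q_n+\cH_n(\nu,\psi_n)\ge0$. Lemma \ref{lem:interp}(b) yields
\begin{equation}\label{b2n}
-q_n+\cH_n(P_n\mu,\psi_n)\ge\tfrac\lambda2\eps\|\psi_n\|_{H_n^2}^2-C\eps.
\end{equation}
Together with \eqref{Hbound}, this gives $\|\psi_n\|_{H_n^2}\le C/\eps$.

Using $(s,\nu)$ as a competitor at $(t',\mu')$ gives \eqref{b3} for $W^{\eps,n}$, with $q_n$, $\psi_n$ and $\|P_n(\mu'-\mu)\|_{-1,n}$. In particular, a further subsequence of $W^{\eps,n}$ converges uniformly to a continuous function $W^\eps$, which is Lipschitz in time.

Now fix $(t,\mu)$. Passing to a subsequence again, we may assume that $q_n\to q$, that $\psi_n\to\psi$ uniformly, and that $\nabla_n\psi_n\rightharpoonup\nabla\psi$ and $\Delta_n\psi_n\rightharpoonup\Delta\psi$ in $L^2$. The gradients converge strongly, because
\[
\|\nabla_n\psi_n\|_2^2=-\ip{\psi_n,\Delta_n\psi_n}\to\|\nabla\psi\|_2^2.
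\]
Also $P_n\mu\to\mu$ in $L^2$. By \eqref{Hreg}, $\cH_n(P_n\mu,\psi_n)\to\cH(\mu,\psi)$. Thus \eqref{b2} follows from \eqref{b2n} by lower semicontinuity, and \eqref{b3} passes to the limit. The first bound in \eqref{b1} comes from $\psi_n\in\cB_n$, and the second from the continuum version of \eqref{GN}.
\end{proof}

The next lemma shows that the constraint $0\le\rho\le1$ needs no boundary condition.

\begin{lem}\label{lem:constraint}
Let $\rho\in K$ and $\psi,\psi'\in H^2$. If $\ip{\psi-\psi',\rho'-\rho}\ge0$ for all $\rho'\in K$, then $\cH(\rho,\psi)\le\cH(\rho,\psi')$.
\end{lem}

\begin{proof}
Let $u=\psi-\psi'$. Almost everywhere, $\rho=0$ on $\{u>0\}$, $\rho=1$ on $\{u<0\}$, and $\nabla u$ and $\Delta u$ vanish on $\{u=0\}$. Since $H$ is independent of $p$ at densities $0$ and $1$, the terms involving $H$ agree. Therefore
\[
\cH(\rho,\psi)-\cH(\rho,\psi')=\int(\Phi(1)-\Phi(\rho))\Delta u=(\Phi(1)-\Phi(0))\int_{\{u>0\}}\Delta u.
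\]
The last integral is nonpositive, as one sees by testing $\Delta u$ against $\min(ku_+,1)$ and letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
We show that $U$ is a supersolution; it is then a subsolution by reflection. Suppose that
\[
\Psi(t,\rho)=U(t_0,\rho_0)+q_0(t-t_0)+\ip{\psi_0,\rho-\rho_0}-M\big(|t-t_0|^2+\|\rho-\rho_0\|_{-1}^2\big)
\]
lies below $U$, with $t_0<T$. We may increase $M$ at will, so we assume that $(t_0,\rho_0)$ is the only contact point. Minimizers $(t_\eps,\rho_\eps)$ of $W^\eps-\Psi$ then converge to $(t_0,\rho_0)$.

Let $(q,\psi)$ be given by Proposition \ref{prop:barrier} at $(t_\eps,\rho_\eps)$, and put $\psi_\eps=\psi_0-2M(1-\Delta)^{-1}(\rho_\eps-\rho_0)$. Minimality and \eqref{b3} give $q\ge\partial_t\Psi(t_\eps,\rho_\eps)$, and $\ip{\psi-\psi_\eps,\rho'-\rho_\eps}\ge0$ for all $\rho'\in K$. By \eqref{b2} and Lemma \ref{lem:constraint},
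\[
-q_0+\cH(\rho_\eps,\psi_\eps)\ge o(1)\qquad\text{as }\eps\to0.
\]
Now $\psi_\eps\to\psi_0$ in $H^1$, and $-\Delta\psi_\eps=-\Delta\psi_0-2M(\rho_\eps-\rho_0)+o(1)$ in $L^2$. By monotonicity and weak convergence, $\ip{\Phi(\rho_\eps),\rho_\eps-\rho_0}\ge\lambda\|\rho_\eps-\rho_0\|_2^2+o(1)$. Hence, with $w=C(1+|\Delta\psi_0|+|\nabla\psi_0|^2)\in L^1$,
\[
\cH(\rho_\eps,\psi_\eps)\le\cH(\rho_0,\psi_0)+\int\big(w|\rho_\eps-\rho_0|-2M\lambda|\rho_\eps-\rho_0|^2\big)+o(1).
\]
The integrand is at most $\min(w,w^2/(8M\lambda))$. Letting $\eps\to0$ and then $M\to\infty$ gives $-q_0+\cH(\rho_0,\psi_0)\ge0$.

For uniqueness, let $U^1$ be any subsolution, and take $C'$ larger than the constant in \eqref{b2}. If $U^1-W^\eps-C'\eps(T-t)$ had a maximum at a time $t<T$, then \eqref{b3} and Definition \ref{def:visc} would give $-q+C'\eps+\cH(\mu,\psi)\le0$. This contradicts \eqref{b2}. So the maximum is attained at time $T$, where it is at most $C\eps$. Hence $U^1\le U$. By reflection, every supersolution lies above $U$.
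\end{proof}

\section{Comparison with the particle system}\label{sec:conv}

Set
\begin{equation}\label{params}
\eps=N^{-d/(d+2)},\qquad\delta=c_*\eps,\qquad\omega=(N\delta)^{-d}=c_*^{-d}\eps^2.
\end{equation}
The constant $c_*\in(0,1)$ will be chosen at the end. The constants in the three lemmas below do not depend on it. We always take $N$ large in terms of $c_*$; in particular, $N\delta$ is large.

Let $\xi$ be an even smooth probability density supported in the unit ball. Put $\xi_\delta=\delta^{-d}\xi(\cdot/\delta)$ and $\rho^\eta=\xi_\delta*\eta\in K$. Let $\pi$ be the uniform probability measure on $\Omega_N$. For a probability density $f$ with respect to $\pi$, write $\E_f$ for the corresponding expectation, and
\[
\cD(f)=N^{2-d}\sum_bD_b,\qquad D_b=\E_\pi\Big(\sqrt{f(\eta^b)}-\sqrt{f(\eta)}\Big)^2.
\]

\subsection{Local equilibrium}
We begin with a quantitative form of the replacement lemma of \cite{GPV,KOV}. Its proof uses the standard moving-particle argument.

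\begin{lem}\label{lem:replace}
Let $g$ be local, and let $\xi'$ be a probability density supported in the ball of radius $2\delta$ and bounded by $\|\xi\|_\infty\delta^{-d}$. Then every probability density $f$ satisfies
\[
\E_f\|\xi'*g^\eta-\tilde g(\rho^\eta)\|_2^2\le C_g\big(\delta^2\cD(f)+\omega\big).
\]
\end{lem}

\begin{proof}
By linearity we may take $g=\zeta_{z_1}\cdots\zeta_{z_k}$ with distinct $z_i$, so that $\tilde g(r)=r^k$. Fix $y\in\T^d$ and set $Y(\eta)=\xi'*g^\eta(y)-\rho^\eta(y)^k$.

Choose independent random sites $x_0,a_1',\dots,a_k'$ as follows. The cell $Q_{x_0}$ contains $y$ minus a sample from $\xi'$, and $Q_{a_i'}$ contains $y$ minus a sample from $\xi_\delta$. Put $a_i=x_0+z_i/N$. Writing $\mathsf E$ for expectation over these sites,
\[
Y=\mathsf E[M-M'],\qquad M=\prod_i\eta(a_i),\quad M'=\prod_i\eta(a_i').
\]
The $2k$ sites $a_i,a_i'$ are distinct except on an event of probability at most $C\omega$. On that event let $\sigma$ be the identity of $\Omega_N$. Otherwise let $\sigma$ be the involution which exchanges the occupations of $a_i$ and $a_i'$ for every $i$, so that $M'=M\circ\sigma$. We have $|Y|\le1$ and $|Y\circ\sigma-Y|\le C\omega$. As $\sigma$ preserves $\pi$,
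\[
\E_fY^2\le\mathsf E\,\E_\pi\big[M\big(fY-(fY)\circ\sigma\big)\big]+C\omega\le\mathsf E\,\E_\pi\big[|Y|\,|f-f\circ\sigma|\big]+C\omega.
\]
Factor $f-f\circ\sigma$ as a difference of squares, and use $\E_\pi[Y^2f\circ\sigma]\le2\E_fY^2+C\omega^2$. Young's inequality then gives
\[
\E_fY^2\le\tfrac12\E_fY^2+C\,\mathsf E\big\|\sqrt f-\sqrt{f\circ\sigma}\big\|_{L^2(\pi)}^2+C\omega.
\]
Write $\sigma$ as a product of $L\le CN\delta$ nearest-neighbour exchanges $b_1,\dots,b_L$, in a way that commutes with lattice translations. By the triangle inequality, the squared norm is at most $L\sum_iD_{b_i}$. Averaging over the lattice translates of $y$ replaces each $D_{b_i}$ by at most $N^{-2}\cD(f)$. Since $L^2N^{-2}\le C\delta^2$, integrating in $y$ proves the lemma.
\end{proof}

\subsection{Consistency}
Let
\[
F_b(\eta,p)=-Nc_b(\eta)p+h_b^N(\eta,p),\qquad Z(t,\eta)=W^\eps(t,\rho^\eta).
\]
Given $(t,\eta)$, take $(q,\psi)$ from Proposition \ref{prop:barrier} at $(t,\rho^\eta)$, and put $\varphi=P_N(\xi_\delta*\psi)$. For $b=(x,j)$,
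\[
\rho^{\eta^b}-\rho^\eta=s_b\,\xi_\delta*\big(1_{Q_{x+e_j/N}}-1_{Q_x}\big).
\]
The squared $H^{-1}$ norm of this function is at most $N^{-2}\|\xi_\delta*1_{Q_x}\|_2^2\le CN^{-2-d}\omega$. Thus \eqref{b3} gives
\begin{equation}\label{pbar}
\partial_bZ(t,\eta)\le\bar p_b(\eta):=s_b(\eta)\nabla_N^j\varphi(x)+\gamma_N,\qquad\gamma_N=\frac{C\omega}{\eps N}\le1.
\end{equation}
By \eqref{b1} and $\|u\|_3^3\le\|u\|_2\|u\|_4^2$,
\begin{equation}\label{pbounds}
|\bar p_b|\le C/\delta=o(N),\qquad N^{-d}\sum_b\bar p_b^2\le C,\qquad N^{-d}\sum_b|\bar p_b|^3\le C(1+\|\psi\|_{H^2}).
\end{equation}

\begin{lem}\label{lem:consistent}
There is a function $\cR$ on $\Omega_N$ such that $\E_f\cR^2\le C(\delta^2\cD(f)+\omega)$ for every probability density $f$, and
\[
-q+N^{-d}\sum_bF_b(\eta,\bar p_b)\ge-C\Big(\eps+\frac{\omega+\cR(\eta)^2}\eps\Big).
\]
\end{lem}

\begin{proof}
Let $\xi^j$ be the convolution of $\xi_\delta$ with the tent-shaped probability measure on the segment $[-e_j/N,e_j/N]$, so that $\xi_\delta*\Delta_N^j\psi=\xi^j*\partial_j^2\psi$. Enlarge the window in Assumption \ref{A2} to contain $0,e_1,\dots,e_d$, and let $I_i$ be the indicators of its configurations. Define
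\[
\cR(\eta)=\sum_j\|\xi^j*g_j^\eta-\Phi(\rho^\eta)\|_2+\sum_i\|\xi_\delta*I_i^\eta-\tilde I_i(\rho^\eta)\|_2.
\]
The bound on $\E_f\cR^2$ follows from Lemma \ref{lem:replace}. Write $J=1+\|\psi\|_{H^2}$.

By \eqref{gradient} and summation by parts, the linear part of $N^{-d}\sum_bF_b$ equals
\begin{align*}
-\sum_j\ip{g_j^\eta,\Delta_N^j\varphi}+O(N\gamma_N)
&=-\sum_j\ip{\xi^j*g_j^\eta,\partial_j^2\psi}+O(\omega/\eps)\\
&=-\ip{\Phi(\rho^\eta),\Delta\psi}+O(\cR J+\omega/\eps).
\end{align*}

In the nonlinear part, \eqref{pbounds} allows us to replace $h_j^N$ by $h_j$ and to drop $\gamma_N$, at a cost $C(J/N+\gamma_N)$. Expand
\[
h_j\big(x,\zeta,(\zeta_0-\zeta_{e_j})p\big)=\sum_iI_i(\zeta)k_{ij}(x,p),\qquad\text{so that}\qquad H(x,r,p)=\sum_{i,j}\tilde I_i(r)k_{ij}(x,p_j).
\]
The functions $k_{ij}$ satisfy the bounds \eqref{Hreg} in $(x,p)$. Set $u_{ij}(y)=k_{ij}(y,\partial_j\psi(y))$. From \eqref{b1} and $1/N\le\delta$ we obtain
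\[
\|u_{ij}\|_2\le CJ,\qquad\|u_{ij}-\xi_\delta*u_{ij}\|_1\le C\delta J,\qquad\|\nabla_N^j\varphi-\partial_j\psi\|_2\le C\delta J.
\]
Using these in reverse order,
\begin{align*}
N^{-d}\sum_xI_i(\tau_x\eta)k_{ij}(x,\nabla_N^j\varphi(x))
&=\ip{I_i^\eta,u_{ij}}+O(\delta J)
=\ip{\xi_\delta*I_i^\eta,u_{ij}}+O(\delta J)\\
&=\ip{\tilde I_i(\rho^\eta),u_{ij}}+O\big((\delta+\cR)J\big).
\end{align*}
Summing over $i,j$ and using \eqref{b2}, we find
\[
-q+N^{-d}\sum_bF_b(\eta,\bar p_b)\ge\tfrac\lambda2\eps\|\psi\|_{H^2}^2-C\eps-\frac{C\omega}\eps-C(\delta+\cR)J.
\]
Since $\delta\le\eps$, Young's inequality finishes the proof.
\end{proof}

\subsection{The averaged maximum principle}
Fix $t$, and let
\[
w=V^N-Z,\qquad\theta=1/\eps,\qquad f=\frac{e^{\theta N^dw(t,\cdot)}}{\E_\pi e^{\theta N^dw(t,\cdot)}}.
\]

\begin{lem}\label{lem:gibbs}
There is $c_2>0$ such that
\[
\E_f\Big[N^{-d}\sum_b\big(F_b(\eta,\partial_bV^N)-F_b(\eta,\bar p_b)\big)\Big]\ge c_2\eps\cD(f)-C\eps.
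\]
\end{lem}

\begin{proof}
By \eqref{pbar} and Assumption \ref{A2}(i), $F_b(\eta,\partial_bV^N)\ge F_b(\eta,\bar p_b+\partial_bw)$. In particular, the terms with $\eta^b=\eta$ are nonnegative.

Fix $b$ and a pair $\eta_1\ne\eta_2=\eta_1^b$, labelled so that $u=\partial_bw(\eta_1)\ge0$. Write $F_i=F_b(\eta_i,\cdot)$, $p_i=\bar p_b(\eta_i)$ and $f_i=f(\eta_i)$. Then $f_2=e^{\theta u/N}f_1$, and $c_b(\eta_1)=c_b(\eta_2)\ge\lambda$. The contribution of the pair is at least
\[
S=f_1\big[F_1(p_1+u)-F_1(p_1)\big]+f_2\big[F_2(p_2-u)-F_2(p_2)\big].
\]
We claim that
\begin{equation}\label{pair}
S\ge\frac{\lambda N^2}{4\theta}\big(\sqrt{f_2}-\sqrt{f_1}\big)^2-\frac C\theta\sum_{i=1}^2(1+p_i^2)f_i.
\end{equation}
Summing \eqref{pair} over pairs and bonds, and using \eqref{pbounds}, proves the lemma.

Put $C_4=2C_0e^{3C_0}$ and $\iota=\min(1,\lambda/(16C_4))$. For large $N$ we have $1+|p_i|\le\iota N$, and $\theta$ is as large as we wish; in particular $\theta\ge1/\iota$. With $v=\min(\theta u/N,1)$,
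\[
f_2-f_1\ge\tfrac12vf_2,\qquad\big(\sqrt{f_2}-\sqrt{f_1}\big)^2\le v^2f_2.
\]
If $u\le\iota N$, Assumption \ref{A2}(ii) gives
\begin{equation}\label{small}
S\ge\tfrac\lambda2Nuvf_2-C_4u\sum_i(1+|p_i|+u)f_i.
\end{equation}
We distinguish three cases.

If $u\le N/\theta$, the first term in \eqref{small} is $\frac\lambda2\theta u^2f_2$. By Young's inequality and $f_1\le f_2$, the second is at most $\frac\lambda4\theta u^2f_2+C\theta^{-1}\sum_i(1+p_i^2)f_i$. Since $\theta u^2=N^2v^2/\theta$, this proves \eqref{pair}.

If $N/\theta\le u\le\iota N$, then $v=1$, and \eqref{small} gives
\[
S\ge\big(\tfrac\lambda2-4C_4\iota\big)Nuf_2\ge\frac{\lambda N^2}{4\theta}f_2.
\]

If $u\ge\iota N$, the monotonicity of $F_2$ gives
\[
F_2(p_2-u)-F_2(p_2)\ge F_2(p_2-\iota N)-F_2(p_2)\ge\lambda\iota N^2-2C_4\iota^2N^2\ge\tfrac\lambda2\iota N^2.
\]
By Assumption \ref{A2}(ii), $F_1(p_1+u)-F_1(p_1)\ge-CN^2e^{Cu/N}$. Hence, for large $\theta$,
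\[
S\ge N^2f_2\big(\tfrac\lambda2\iota-Ce^{(C-\theta)\iota}\big)\ge\tfrac\lambda4\iota N^2f_2\ge\frac{\lambda N^2}{4\theta}f_2.
\]
This proves \eqref{pair} in all cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $V^N$ and $U$ are uniformly bounded, it suffices to treat large $N$. Consider the Lipschitz function
\[
m(t)=\frac1{\theta N^d}\log\E_\pi e^{\theta N^dw(t,\cdot)}.
\]
Each configuration has $\pi$-measure $2^{-N^d}$, so
\begin{equation}\label{soft}
\max_\eta w(t,\eta)-\eps\log2\le m(t)\le\max_\eta w(t,\eta).
\end{equation}
For almost every $t$, all the functions $Z(\cdot,\eta)$ are differentiable at $t$, and \eqref{b3} forces $\partial_tZ=q$. By \eqref{micro} and Lemmas \ref{lem:consistent} and \ref{lem:gibbs},
\[
m'(t)=\E_f\Big[N^{-d}\sum_bF_b(\eta,\partial_bV^N)-q\Big]\ge\Big(c_2\eps-C_5\frac{\delta^2}\eps\Big)\cD(f)-C\Big(\eps+\frac\omega\eps\Big).
\]
Fix $c_*$ with $C_5c_*^2\le c_2$. By \eqref{params}, $m'\ge-C\eps$.

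Since $\|\eta-\rho^\eta\|_{-1}\le C\delta$, Proposition \ref{prop:barrier} and \eqref{Ureg} give $|Z(t,\eta)-U(t,\eta)|\le C\eps$. In particular $w(T,\cdot)\le C\eps$. Integrating the bound on $m'$ and using \eqref{soft}, we get $w\le C\eps$ on $[0,T]\times\Omega_N$. Thus $V^N\le U+C\eps$. Reflection gives the opposite inequality.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{An error bound for hydrodynamic large deviations}
Let $E:\T^d\to\R^d$ be Lipschitz, and let $\ell(x,\zeta)$ be Lipschitz in $x$ and depend on $\zeta$ through a fixed finite window. Consider the weakly asymmetric process $(\eta_s)$ in which the bond $b=(x,j)$ is exchanged at rate $N^2c_b(\eta)e^{s_b(\eta)E_j(x)/N}$. Write $\chi(r)=r(1-r)\Phi'(r)$ for the mobility.

\begin{cor}\label{cor:laplace}
Let $U$ solve \eqref{macro} with $H(x,r,p)=\chi(r)(|p|^2-2E(x)\cdot p)-\tilde\ell(x,r)$. Then, for all $N\ge N_0$ and all $\eta\in\Omega_N$,
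\[
\bigg|\frac1{N^d}\log\E_\eta\exp\Big(-N^dG(\eta_T)-\int_0^T\sum_{x\in\Lambda_N}\ell(x,\tau_x\eta_s)\,ds\Big)+U(0,\eta)\bigg|\le CN^{-d/(d+2)}.
\]
\end{cor}

\begin{proof}
Let $e^{-N^dV^N(t,\eta)}$ be the expectation in the statement, with horizon $T-t$. By the Feynman--Kac formula, $V^N$ solves \eqref{micro} with
\[
h_j^N=N^2c_j\Big[e^{sE_j/N}\big(e^{-p/N}-1\big)+\frac pN\Big]-\frac\ell d,\qquad s=\zeta_0-\zeta_{e_j}.
\]
We have $\partial_ph_j^N=Nc_j(1-e^{(sE_j-p)/N})$, which gives (i) and (ii) of Assumption \ref{A2}. Taylor expansion gives (iii) and (iv) with $h_j=c_j(p^2/2-sE_jp)-\ell/d$. Since $\E_r[c_js^2]=2\chi(r)$, formula \eqref{defH} gives the stated $H$. Apply Theorem \ref{thm:main}.
\end{proof}

Suppose that $\ell=0$ and that the dynamical large deviation principle is known for the process, with rate function $I$. Then Varadhan's lemma identifies $U(0,\rho)$ with the infimum of $G(\rho_T)+I(\rho_\cdot)$ over paths starting at $\rho$. The corollary bounds the finite-size correction to this formula, whether or not the optimal path is unique.

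\subsection{Control problems and zero-sum games}
Let $\mathsf A$ and $\mathsf A'$ be compact metric spaces. On each bond $b=(x,j)$, a minimizing player chooses $a_b\in\mathsf A$ and a maximizing player chooses $a_b'\in\mathsf A'$. Both use Markov feedbacks which may depend on the whole configuration. The bond is exchanged at rate
\[
N^2c_b(\eta)+N\beta_j(x,\tau_x\eta,a_b,a_b'),
\]
and the minimizing player pays
\[
\E\Big[\int_t^TN^{-d}\sum_{b=(x,j)}\ell_j(x,\tau_x\eta_s,a_b,a_b')\,ds+G(\eta_T)\Big].
\]
We assume that $\beta_j$ and $\ell_j$ are continuous, uniformly Lipschitz in $x$, and depend on $\zeta$ through a fixed finite window. We also assume Isaacs' condition
\[
h_j(x,\zeta,p):=\max_a\min_{a'}\{-\beta_jp-\ell_j\}=\min_{a'}\max_a\{-\beta_jp-\ell_j\}.
\]
Optimal control is the case in which $\mathsf A'$ is a single point.

\begin{cor}\label{cor:game}
For large $N$ the game has a value $V^N$, and $\sup|V^N-U|\le CN^{-d/(d+2)}$, where $U$ solves \eqref{macro} with $H$ given by \eqref{defH}.
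\end{cor}

\begin{proof}
Assumption \ref{A2} holds with $h_j^N=h_j$ as soon as $\lambda N\ge\max_j\|\beta_j\|_\infty$. Let $V^N$ solve \eqref{micro}. On each bond, select measurably a saddle point for $h_j$ at $p=\partial_bV^N(t,\eta)$. By Dynkin's formula, each player's selection guarantees the payoff $V^N$ against every feedback of the opponent. So $V^N$ is the value, and Theorem \ref{thm:main} applies.
\end{proof}

For example, take $c_j=1$, $\mathsf A=\mathsf A'=[-1,1]$, $\ell_j=0$ and $\beta_j=(\zeta_0-\zeta_{e_j})(a+2\zeta_{-e_j}a')$. The second player is stronger, but can act only next to an occupied site. Then
\[
H(r,p)=2r(1-r)(1-2r)\sum_j|p_j|,
\]
which is convex in $p$ at low density and concave at high density.

\begin{thebibliography}{BDMW14}

\bibitem[AL16]{AL} Y.~Achdou and M.~Lauri\`ere, Mean field type control with congestion, \emph{Appl. Math. Optim.} 73 (2016).

\bibitem[BDG+15]{MFT} L.~Bertini, A.~De Sole, D.~Gabrielli, G.~Jona-Lasinio and C.~Landim, Macroscopic fluctuation theory, \emph{Rev. Mod. Phys.} 87 (2015).

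\bibitem[BLM09]{BLM} L.~Bertini, C.~Landim and M.~Mourragui, Dynamical large deviations for the boundary driven weakly asymmetric exclusion process, \emph{Ann. Probab.} 37 (2009).

\bibitem[BDMW14]{BDMW} M.~Burger, M.~Di Francesco, P.~Markowich and M.-T.~Wolfram, Mean field games with nonlinear mobilities in pedestrian dynamics, \emph{Discrete Contin. Dyn. Syst. Ser. B} 19 (2014).

\bibitem[CDJM24]{CDJM} A.~Cecchin, S.~Daudin, J.~Jackson and M.~Martini, Quantitative convergence for mean field control with common noise and degenerate idiosyncratic noise, arXiv:2409.14053.

\bibitem[CKT23]{CKT} G.~Conforti, R.~C.~Kraaij and D.~Tonon, Hamilton--Jacobi equations for controlled gradient flows: the comparison principle, \emph{J. Funct. Anal.} 284 (2023).

\bibitem[CIL92]{CIL} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992).

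\bibitem[DDJ24]{DDJ} S.~Daudin, F.~Delarue and J.~Jackson, On the optimal rate for the convergence problem in mean field control, \emph{J. Funct. Anal.} 287 (2024).

\bibitem[DJS25]{DJS} S.~Daudin, J.~Jackson and B.~Seeger, Well-posedness of Hamilton--Jacobi equations in the Wasserstein space: non-convex Hamiltonians and common noise, \emph{Comm. Partial Differential Equations} 50 (2025), 1--52.

\bibitem[DG22]{DG} J.-D.~Deuschel and X.~Guo, Quenched local central limit theorem for random walks in a time-dependent balanced random environment, \emph{Probab. Theory Related Fields} 182 (2022). Section numbers refer to arXiv:1710.05508.

\bibitem[Eva10]{Ev} L.~C.~Evans, Adjoint and compensated compactness methods for Hamilton--Jacobi PDE, \emph{Arch. Ration. Mech. Anal.} 197 (2010).

\bibitem[FLM11]{FLM} J.~Farfan, C.~Landim and M.~Mourragui, Hydrostatics and dynamical large deviations of boundary driven gradient symmetric exclusion processes, \emph{Stochastic Process. Appl.} 121 (2011).

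\bibitem[FK09]{FKa} J.~Feng and M.~Katsoulakis, A comparison principle for Hamilton--Jacobi equations related to controlled gradient flows in infinite dimensions, \emph{Arch. Ration. Mech. Anal.} 192 (2009).

\bibitem[FK06]{FKu} J.~Feng and T.~G.~Kurtz, \emph{Large Deviations for Stochastic Processes}, Amer. Math. Soc., 2006.

\bibitem[FMZ21]{FMZ} J.~Feng, T.~Mikami and J.~Zimmer, A Hamilton--Jacobi PDE associated with hydrodynamic fluctuations from a nonlinear diffusion equation, \emph{Comm. Math. Phys.} 385 (2021).

\bibitem[FGW24]{FGW} T.~Funaki, C.~Gu and H.~Wang, Quantitative homogenization and hydrodynamic limit of non-gradient exclusion process, arXiv:2404.12234.

\bibitem[GOVW09]{GOVW} N.~Grunewald, F.~Otto, C.~Villani and M.~G.~Westdickenberg, A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009).

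\bibitem[GPV88]{GPV} M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan, Nonlinear diffusion limit for a system with nearest neighbor interactions, \emph{Comm. Math. Phys.} 118 (1988).

\bibitem[JM18]{JM} M.~Jara and O.~Menezes, Non-equilibrium fluctuations of interacting particle systems, arXiv:1810.09526.

\bibitem[KL99]{KL} C.~Kipnis and C.~Landim, \emph{Scaling Limits of Interacting Particle Systems}, Springer, 1999.

\bibitem[KOV89]{KOV} C.~Kipnis, S.~Olla and S.~R.~S.~Varadhan, Hydrodynamics and large deviation for simple exclusion processes, \emph{Comm. Pure Appl. Math.} 42 (1989).

\bibitem[Kob00]{Ko} M.~Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, \emph{Ann. Probab.} 28 (2000).

\bibitem[KT98]{KT} H.-J.~Kuo and N.~S.~Trudinger, Evolving monotone difference operators on general space-time meshes, \emph{Duke Math. J.} 91 (1998).

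\bibitem[LL86]{LL} J.-M.~Lasry and P.-L.~Lions, A remark on regularization in Hilbert spaces, \emph{Israel J. Math.} 55 (1986).

\bibitem[Mun26]{Mu} S.~Munoz, The optimal rate of convergence in mean field control via recoupled shadow flows, arXiv:2607.11062.

\end{thebibliography}

\end{document}
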